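\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\Hyp{{\mathbb{H}}}
\def\fr{{\mathfrak{r}}}
\def\bs{{\mathbf{s}}}
\def\bc{{\mathbf{c}}}
\def\bx{{\mathbf{x}}}
\def\bz{{\mathbf{z}}}
\def\Ad{{\mathrm{Ad}}}
\def\vol{{\mathrm{vol}}}
\def\inj{{\mathrm{inj}}}
\def\SO{{\mathrm{SO}}}
\def\Lie{{\mathrm{Lie}}}

\title[Entropy and hyperplanes in hybrid manifolds]{An entropy proof of
quantitative finiteness of hyperplanes in hybrid manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22F30; Secondary 37D40, 22E40}
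\keywords{Homogeneous dynamics, entropy, hyperbolic manifolds}

\begin{document}

\begin{abstract}
Ohm and Sanchez, following Lindenstrauss and Mohammadi in dimension 3, bounded
the number of totally geodesic hyperplanes in a Gromov--Piatetski-Shapiro
$n$-manifold by showing that periodic orbits of $\SO(n-1,1)$ in
$\SO(n,1)/\Gamma$ are polynomially dense. We give a short proof of both results
for all $n\ge3$. It uses no projection theorem and no Margulis function.
Instead, submodularity of entropy yields a contracting recursion between the
scales $b$ and $b^2$, which forces a large periodic orbit to have nearly full
dimension. The resulting density exponent is linear, rather than quadratic, in
the rate of mixing.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hyperbolic $n$-manifold of finite volume, with $n\ge3$. By a
\emph{totally geodesic hyperplane} in $M$ we mean an immersed totally geodesic
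hypersurface of finite volume. An arithmetic manifold that contains one such
hyperplane contains infinitely many. A non-arithmetic manifold contains only
finitely many, by Bader--Fisher--Miller--Stover \cite{BFMS} and, for closed
$3$-manifolds, Margulis--Mohammadi \cite{MM}. Neither proof bounds their number.

For the hybrid manifolds of Gromov and Piatetski-Shapiro \cite{GPS}, finiteness
had been shown earlier by Fisher--Lafont--Miller--Stover \cite{FLMS}, and here
bounds are known. They are due to Lindenstrauss--Mohammadi \cite{LM} for $n=3$
and to Ohm--Sanchez \cite{OS} for all $n\ge 3$. We give a short proof of the
theorem of Ohm and Sanchez, in the following stronger form.

\begin{thm}\label{thm:count}
Let $M$ be a Gromov--Piatetski-Shapiro hybrid $n$-manifold with frame bundle
$X$. The number of totally geodesic hyperplanes in $M$, and also their total
volume, is at most
$$\big(L\,\vol(M)\,\eta_X^{-1}\big)^{L/\kappa_X}.$$
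Here $L=L(n)$, $\kappa_X$ is the rate of decay of correlations on $X$, see
\eqref{eq:mixing}, and $\eta_X$ bounds the injectivity radius of $X$ from below
outside the cusps, see Section~\ref{sec:thick}.
\end{thm}

The bound in \cite[Theorem 1.1]{OS} is
$L(\vol(\Sigma)\vol(M)\eta_X^{-1}\kappa_X^{-1})^{L/\kappa}$, where $\Sigma$ is
the gluing hypersurface and $\kappa$ is of order $\kappa_X^2$. It follows from
Theorem~\ref{thm:count}, see Remark~\ref{rmk:compare}. The bound in \cite{LM}
has the same shape, with $\kappa=\kappa_X^4$.

As in \cite{LM,OS}, we deduce the count from angle rigidity \cite{FLMS} and an
effective density theorem. Let $G=\SO^\circ(n,1)$ and $H=\SO^\circ(n-1,1)$, let
$\Gamma$ be any lattice in $G$, and put $X=G/\Gamma$. An $H$-orbit in $X$ is
\emph{periodic} if it has finite volume. We write $X_\eta$ for the set of points
of injectivity radius at least $\eta$.

\begin{thm}\label{thm:density}
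Let $Y\subset X$ be a periodic $H$-orbit, or a nonempty finite union of periodic
$H$-orbits. Then
$$d_X(x,Y)\le C\,\vol(Y)^{-\kappa}\qquad\text{for all }x\in X_{\vol(Y)^{-\kappa}},$$
where $\kappa=\kappa_X/L$, $C=L\kappa_X^{-1}\eta_X^{-2}(1+\vol(X))^2$, and
$L=L(n)$.
\end{thm}

For a single orbit, and with $\kappa\gg\kappa_X^2$, this is
\cite[Theorem 1.2]{OS}. For arithmetic $\Gamma$, periodic orbits are known to
equidistribute at a polynomial rate \cite{EMV,EMMV}.

\medskip

\textbf{Overview of effective density.} The proofs in \cite{LM,OS} first use a
Margulis function to find a transversal to $Y$ of dimension almost $1$. They
localize it by a lemma from \cite{BFLM}, move it into the expanding horosphere
by a restricted projection theorem, and finish with an argument of Venkatesh
\cite{Ven}. The projection theorem is the deep step. In every dimension it rests
on estimates for tangencies of circles \cite{Wolff,Schlag,KOV}. To count
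hyperplanes, \cite{OS} also needs the isolation and counting theorems of
\cite{SS}.

We use none of these results. Apart from textbook facts, our inputs are
exponential mixing, the thick-thin decomposition and, for
Theorem~\ref{thm:count}, angle rigidity. All three are inputs of \cite{LM,OS} as
well.

The directions transversal to $H$ form the space
$\fr=\{(r_1,\bc,r_2)\}=\R\times\R^{n-2}\times\R$. The diagonal group expands
$r_1$, fixes $\bc$ and contracts $r_2$. Write $[b_1,b_2,b_3]$ for the box
$|r_1|\le b_1$, $\|\bc\|_\infty\le b_2$, $|r_2|\le b_3$. For $y\in Y$ and
$\Omega\subset\fr$, let $\nu_y(\Omega)$ be the number of sheets of $Y$ whose
displacement from $y$ lies in $\Omega$ (Definition~\ref{def:sheets}), and let
$\mu$ be the normalized volume on $Y$. The whole proof concerns the
\emph{entropy deficit}
\begin{equation}\label{eq:D}
D(\Omega)=\int_Y\log\frac{\nu_y(\Omega)}{\vol(Y)\,|\Omega|}\,d\mu(y),
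\qquad D(b)=D([b,b,b]).
\end{equation}
If $Y$ has transversal dimension $\alpha$ at scale $b$, then $D(b)$ is about
$(n-\alpha)\log(1/b)$.

Step 1: The slab $[1,b,1]$ has almost no deficit. The reason is that each of its
dyadic pieces has $\gg b^{-(n-2)}$ disjoint $H$-translates in a fixed cube.

Step 2: Flowing the cube $[b,b,b]$ forwards and backwards gives the boxes
$[1,b,b^2]$ and $[b^2,b,1]$. Their intersection is $[b^2,b,b^2]$, and the
smallest box containing both is the slab. Two applications of submodularity of
entropy then give, up to small errors,
$$2D(b)\le D([b^2,b,b^2])\le\Big(1-\frac2n\Big)D(b)+\frac2n\,D(b^2).$$
Thus the codimension at scale $b$ is at most $4/(n+2)$ times the codimension at
scale $b^2$. This factor is less than $1$ exactly when $n\ge3$, and iteration
gives the following.

\begin{thm}\label{thm:dimension}
For every $\varepsilon>0$ there is $L=L(n,\varepsilon)$ such that
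$$D(b)\le\varepsilon\log(1/b)\qquad\text{whenever }\quad
\vol(Y)^{-1/L}\le b\le(\eta_X/2)^{L}.$$
\end{thm}

Step 3: If $Y$ misses a ball, then Fourier analysis on the horospherical group
shows that $Y$ has a definite codimension. The rate of mixing affects only the
scale at which this codimension appears. Put
$$r_X=c_0\,\eta_X/(1+\vol(X)),$$
where $c_0=c_0(n)\le 1/16$ is a sufficiently small constant.

\begin{thm}\label{thm:hole}
There is $L=L(n)$ with the following property. Let $0<r\le r_X$, and suppose that
$d_X(x_0,Y)\ge r$ for some $x_0\in X_r$. Then
$$D(b)\ge\tfrac1{10}\log(1/b)\qquad\text{for all }0<b\le r^{L/\kappa_X}.$$
\end{thm}

The two conclusions are incompatible when $\vol(Y)$ is large, and this proves
Theorems~\ref{thm:count} and~\ref{thm:density}.

\medskip

\textbf{Sources of the ideas.} The plan of establishing large dimension and then
using the spectral gap of $X$ is that of \cite{LM,OS}. Boxes with three side
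lengths, and submodular inequalities for them, appear in the multislicing method
of B\'enard--He \cite{BH}; see also \cite{BHZ}, and \cite{Lin} for an entropy
version. Lindenstrauss--Mohammadi--Yang \cite{LMY} compare the forward and
backward flows across several scales. In those works the gain in dimension comes
from a projection theorem of Bourgain type. What appears to be new here is that,
for an $H$-invariant measure, Step~1 makes submodularity produce the gain by
itself. The second inequality in Step~2 is a form of Han's inequality
\cite{Han}. Step~1 exploits the same expansion as the Margulis functions of
\cite{EMM,MO}. In Step~3, the extra unipotent average comes from Venkatesh
\cite{Ven}, and moving a spectral measure by a normalizer is familiar from proofs
of relative property (T), as in \cite{Bur}. Our argument needs exact
$H$-invariance, so it does not recover the results of \cite{LM} on non-periodic
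orbits.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

This section sets up coordinates and states two of the three quoted results.

\textbf{Asymptotic notation.} The constants implied by $\ll$, $\asymp$ and
$O(\cdot)$ depend only on $n$, unless a subscript says otherwise. Lebesgue
measure is denoted by $|\cdot|$, the Euclidean norm by $\|\cdot\|$, and the
maximum norm by $\|\cdot\|_\infty$.

\textbf{Groups.} Write vectors in $\R^{n+1}$ as $(x_1,\bx,x_{n+1})$. Let
$\langle\cdot,\cdot\rangle$ be the bilinear form associated with
$\|\bx\|^2-2x_1x_{n+1}$, let $G$ be the identity component of its orthogonal
group, and let $H$ be the stabilizer of $e_n$. The stabilizer of
$o=(e_1+e_{n+1})/\sqrt2$ is $K=G\cap\SO(n+1)$, and $\Hyp^n=Go$. For $t\in\R$ and
$\bz\in\R^{n-1}$ put
\begin{align*}
a_t(x_1,\bx,x_{n+1})&=(e^tx_1,\ \bx,\ e^{-t}x_{n+1}),\\
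n_\bz(x_1,\bx,x_{n+1})&=\big(x_1+\bz\cdot\bx+\tfrac12\|\bz\|^2x_{n+1},\
\bx+x_{n+1}\bz,\ x_{n+1}\big).
\end{align*}
Let $A=\{a_t\}$, let $N^-$ be the transpose of $N=\{n_\bz\}$, and let
$K_0\simeq\SO(n-1)$ be the group of rotations of $\bx$. Then
$a_tn_\bz a_{-t}=n_{e^t\bz}$, and $kn_\bz k^{-1}=n_{k\bz}$ for $k\in K_0$. The
group $H$ contains $A$ and the elements $u_\bs=n_{(\bs,0)}$ with
$\bs\in\R^{n-2}$. For $s\in\R$ we abbreviate $u_s=u_{(s,0,\dots,0)}$.

\textbf{The transversal.} Let $\fr=e_n^\perp$. The group $H$ acts irreducibly on
$\fr$ and preserves Lebesgue measure. We use two coordinate systems on $\fr$.

The \emph{standard} coordinates are $r_1=x_1$, $\bc=(x_2,\dots,x_{n-1})$ and
$r_2=x_{n+1}$. We write $Q(b)=[b,b,b]$ for the cube in these coordinates.

For the second system, let $\omega_1,\dots,\omega_n$ be unit vectors forming a
regular simplex centered at $0$ in the Euclidean space
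$\fr\cap o^\perp\simeq\R^{n-1}$. The null vectors $o+\omega_i$ form a basis of
$\fr$, and the linear forms $\langle\cdot,o+\omega_i\rangle$ are the
\emph{simplicial} coordinates. Every even permutation of them is induced by an
element of $K\cap H\simeq\SO(n-1)$.

\textbf{Metrics.} Give $G$ the right invariant, left $K$-invariant Riemannian
metric $d$ defined by the Killing form, scaled so that $d(1,a_t)=|t|$. It induces
the metric $d_X$ and the volume on $X$ and on $H$-orbits. Integrals $\int_X$ and
norms $\|\cdot\|_2$ refer to this volume unless another measure is named. Let
$B^G_\eta$ and $B_\eta^H$ be the open balls about $1$, and let $\inj(x)$ be the
largest $\eta\le1$ for which $g\mapsto gx$ is injective on $B^G_\eta$.

We have $d_X(gx,x)\le d(g,1)$. Translation by $g$ is $\|\Ad(g)\|$-Lipschitz, and
$\inj(x)\ge\inj(gx)/\|\Ad(g)\|$. Moreover, $\|\Ad(k)\|=1$ for $k\in K$,
$\|\Ad(a_t)\|=e^{|t|}$, and $\|\Ad(n_\bz)\|\ll1+\|\bz\|^2$.

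\textbf{Decay of correlations.} Let $m_X=\vol/\vol(X)$. By
\cite[Corollary 2.4.4]{KM}, there is $\kappa_X\in(0,1]$ such that
\begin{equation}\label{eq:mixing}
\Big|\int\varphi(gx)\psi(x)\,dm_X-\int\varphi\,dm_X\int\psi\,dm_X\Big|
\ll e^{-\kappa_Xd(1,g)}\,\mathcal S(\varphi)\mathcal S(\psi)
\end{equation}
for all $g\in G$ and $\varphi,\psi\in C_c^\infty(X)$. Here $\mathcal S$ is the
$C^\ell$ norm for some $\ell=\ell(n)$.

The choice of norm and of implied constant affects $\kappa_X$ only by a factor
depending on $n$. Indeed, if \eqref{eq:mixing} holds with any constant depending
on $X,\varphi,\psi$, then a dense set of vectors in $L^2_0(X)$ has matrix
coefficients in $L^{2m}(G)$, where $m=\lceil n/\kappa_X\rceil$. By \cite{CHH},
the matrix coefficient of two unit vectors of $K$-types $\sigma,\sigma'$ is then
at most $\dim\sigma\dim\sigma'$ times the $m$-th root of the Harish-Chandra
function. Summing over $K$-types gives \eqref{eq:mixing} as stated, with a rate
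$\gg\kappa_X$.

\textbf{Hybrid manifolds.} Let $M_1,M_2$ be non-commensurable arithmetic
hyperbolic $n$-manifolds. Let $N_i\subset M_i$ be connected $n$-dimensional
submanifolds whose boundaries are nonempty, totally geodesic, of finite volume,
and isometric to each other. The hybrid $M$ is obtained by gluing $N_1$ to $N_2$
along $\Sigma=\partial N_1=\partial N_2$, see \cite{GPS}. As in \cite{FLMS,OS},
manifolds are oriented, so that $M=\Gamma\backslash\Hyp^n$ for a torsion-free
lattice $\Gamma\subset G$. We need only one property of $M$.

\begin{thm}[Angle rigidity, {\cite[Theorem 4.1]{FLMS}}]\label{thm:angle}
Wherever a totally geodesic hyperplane of $M$ crosses $\Sigma$, it does so at a
right angle.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thick-thin decomposition and non-divergence}\label{sec:thick}

From now on $\Gamma$ is an arbitrary lattice, $Y$ is a nonempty finite union of
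periodic $H$-orbits, and $\mu$ is the $H$-invariant probability measure
$\vol|_Y/\vol(Y)$. In this section we show that $\mu$ has little mass far out in
the cusps.

The thick-thin decomposition \cite{Bow} provides a $\Gamma$-invariant set
$\Xi\subset Ge_1$, empty if $X$ is compact, and a number $\eta_X\in(0,1)$ such
that
\begin{itemize}
\item the horoballs $\{g\in G:\|g\xi\|<1\}$, $\xi\in\Xi$, are pairwise disjoint;
\item $\inj(g\Gamma)\ge\eta_X$ whenever $g$ lies in none of them.
\end{itemize}
In other words, $X\setminus X_{\eta_X}$ lies in a union of disjoint embedded
cusps. This is how $\eta_X$ is chosen in \cite[\S3]{OS}, and we use nothing else
about it. The next argument goes back to Margulis and Dani \cite{Dani}.

\begin{lem}\label{lem:nondiv}
For $0<\varepsilon\le1$ we have
$\mu(X\setminus X_{\varepsilon\eta_X})\le\sqrt\varepsilon$.
\end{lem}

\begin{proof}
Suppose $\|g\xi\|=e^{-t}<1$, and choose $k\in K$ with $kg\xi=e^{-t}e_1$. Then
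$a_tkg$ lies on the boundary of a horoball, hence in no horoball, and so
$\inj(g\Gamma)\ge e^{-t}\eta_X$. Thus $g\Gamma\notin X_{\varepsilon\eta_X}$
implies $\|g\xi\|<\varepsilon$ for some $\xi\in\Xi$.

On the cone $Ge_1$ the norm equals $x_1+x_{n+1}$. Hence
$p_\xi(s)=\|u_sg\xi\|$ is a positive polynomial, and it has degree exactly $2$
unless $g\xi\in\R e_1$. Since $\Xi$ is countable and $H$ does not preserve
$\R e_1$, for $\mu$-almost every $y=g\Gamma$ all the $p_\xi$ have degree $2$. For
such $y$ the sets $J_\xi=\{p_\xi<1\}$ are disjoint bounded open intervals.
Completing the square gives
$|\{p_\xi<\varepsilon\}|\le\sqrt\varepsilon\,|J_\xi|$. Letting $T\to\infty$
through points that lie in no $J_\xi$, we obtain
$$\liminf_{T\to\infty}\frac1T\,
\big|\{s\in[0,T]:u_sy\notin X_{\varepsilon\eta_X}\}\big|\le\sqrt\varepsilon .$$
By Birkhoff's theorem the left side has integral
$\mu(X\setminus X_{\varepsilon\eta_X})$.
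\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sheets}\label{sec:sheets}

In this section we parametrize the sheets of $Y$ near a point by vectors in
$\fr$. The parametrization is chosen so that moving the point in the direction
$w$ moves every sheet by an exact multiple of $w$. This lets us work with boxes
of any shape.

Let $R_v$ denote the reflection in $v^\perp$. For $w\in\fr$ with
$\langle w,w\rangle<1$, put
$$z_w=\sqrt{1-\langle w,w\rangle},\qquad v_w=w+z_we_n,\qquad
g_w=R_{e_n+v_w}R_{e_n}.$$
These $w$ form a connected set and $g_0=1$, so $g_w\in G$. We have $g_we_n=v_w$
and $hg_wh^{-1}=g_{hw}$ for $h\in H$. Also $g_{-w}=g_w^{-1}$, because
$R_{e_n}(e_n+v_w)=-(e_n+v_{-w})$.

\begin{defn}\label{def:sheets}
For $x\in X$ and $\Omega\subset\fr$, let
$$I(x)=\{w\in\fr:\langle w,w\rangle<1,\ x\in g_wY\},\qquad
\nu_x(\Omega)=\#(I(x)\cap\Omega).$$
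\end{defn}

Note that $0\in I(y)$ for $y\in Y$, and that $I(hx)=hI(x)$ for $h\in H$. Hence
\begin{equation}\label{eq:inv}
\nu_y(h\Omega)\text{ and }\nu_y(\Omega)
\text{ have the same distribution under }\mu .
\end{equation}

Using $\langle e_n+v_w,e_n+v_w\rangle=2(1+z_w)$, one computes
$$g_wv_{w'}=w'-z_{w'}e_n+\tau(w,w')\,(e_n+v_w),\qquad
\tau(w,w')=z_{w'}-\frac{\langle w,w'\rangle}{1+z_w}.$$
The $\fr$-component of this vector is
$$w*w':=w'+\tau(w,w')\,w .$$
The function $\tau$ is smooth and $\tau(0,0)=1$. We may therefore fix
$\beta=\beta(n)\in(0,1)$ so small that the following hold for
$w,w'\in Q(3\beta)$.
\begin{enumerate}
\item[(a)] $g_wv_{w'}=v_{w*w'}$ and $|\tau(w,w')|\le2$.
\item[(b)] The map $w\mapsto w*w'-w$ is $\frac12$-Lipschitz on $Q(3\beta)$, in
the maximum norm of either coordinate system.
\item[(c)] The map $Q(3\beta)\times Y\to X$, $(w,y)\mapsto g_wy$, has Jacobian
$\asymp1$.
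\end{enumerate}
For (c), note that the Jacobian depends only on $w$, by right invariance of the
metric. It is nonzero at $w=0$ because $w\mapsto v_w$ is a chart of
$Ge_n\simeq G/H$.

The set $gY$ depends only on $ge_n$. So (a) shows that, for $w,w'\in Q(3\beta)$,
\begin{equation}\label{eq:move}
w'\in I(x)\iff w*w'\in I(g_wx).
\end{equation}
By a \emph{body} we mean a compact convex set $\Omega=-\Omega\subset Q(\beta)$
with nonempty interior. If $w\in\Omega$, then $w'\mapsto w*w'$ maps $\Omega$
injectively into $3\Omega$. Applying this to $w$ and to $-w$, we get
\begin{equation}\label{eq:three}
\nu_x(\Omega)\le\nu_{g_wx}(3\Omega)\quad\text{and}\quad
\nu_{g_wx}(\Omega)\le\nu_x(3\Omega)\qquad(w\in\Omega,\ x\in X).
\end{equation}

A point $x$ has exactly $\nu_x(\Omega)$ preimages in $\Omega\times Y$ under the
map in (c). Hence, for Borel sets $\Omega\subset Q(3\beta)$ and Borel functions
$\Phi\ge0$,
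\begin{equation}\label{eq:unfold}
\int_X\Phi(x)\,\nu_x(\Omega)\,dx\asymp
\vol(Y)\int_\Omega\int_Y\Phi(g_wy)\,d\mu(y)\,dw .
\end{equation}
In particular, $\int_X\nu_x(\Omega)\,dx\asymp\vol(Y)|\Omega|$.

We also need a crude bound for the total number of nearby sheets. Volume
comparisons of this kind are standard, see \cite{MO,LM,OS}.

\begin{lem}\label{lem:total}
Let $p=1/(4\dim G)$. Then
$\int_Y\nu_y(Q(2n))^p\,d\mu(y)\ll\eta_X^{-1/4}\vol(Y)^p$.
\end{lem}

\begin{proof}
Let $x\in X$. The sets $B_1^Hg_w^{-1}$ with $w\in I(x)\cap Q(2n)$ lie in distinct
cosets of $H$, and all lie in one compact set $\Theta\subset G$ depending only on
$n$. The map $g\mapsto gx$ sends each of them into $Y$ by a local isometry. Two
points of $\Theta$ with the same image are at distance $\gg\inj(x)$, so this map
is at most $O(\inj(x)^{-\dim G})$-to-one on $\Theta$. Comparing volumes gives
$$\nu_x(Q(2n))\ll\inj(x)^{-\dim G}\vol(Y).$$
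Finally, $\int_Y\inj^{-1/4}d\mu\ll\eta_X^{-1/4}$ by Lemma~\ref{lem:nondiv}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy inequalities}\label{sec:entropy}

In this section we prove that the deficit \eqref{eq:D} obeys the usual entropy
inequalities, up to bounded errors. By Lemma~\ref{lem:total}, $D(\Omega)$ is
finite for every Borel set $\Omega\subset Q(2n)$ of positive measure containing
$0$. For such sets, \eqref{eq:inv} and the definition give
\begin{equation}\label{eq:trivial}
D(h\Omega)=D(\Omega)\quad(h\in H),\qquad
D(\Omega)\le D(\Omega')+\log\frac{|\Omega'|}{|\Omega|}\quad(\Omega\subset\Omega').
\end{equation}
Everything else comes from the following version of Gibbs' inequality.

\begin{lem}\label{lem:gibbs}
Let $\Omega$ be a body. Let $\Phi\ge0$ be integrable on $X$, and let $\phi>0$ be
a function on $Y$ with $\log\phi\in L^1(\mu)$. Suppose that
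$\phi(y)\le\Phi(g_wy)$ for all $y\in Y$ and $w\in\Omega$. Then
$$\int_Y\log\phi\,d\mu\le D(\Omega)+\log\int_X\Phi+O(1).$$
\end{lem}

\begin{proof}
Apply \eqref{eq:unfold} to the set $\Omega/3$ and the function
$\Phi(x)/\nu_x(\Omega/3)$, taken to be $0$ where the denominator vanishes. For
$w\in\Omega/3$ we have $1\le\nu_{g_wy}(\Omega/3)\le\nu_y(\Omega)$ by
\eqref{eq:three}. Therefore
$$\int_Y\phi(y)\,\frac{\vol(Y)|\Omega|}{\nu_y(\Omega)}\,d\mu(y)\ll\int_X\Phi .$$
Now take logarithms and use Jensen's inequality.
\end{proof}

\begin{cor}\label{cor:comparable}
If $\Omega,\Omega'$ are bodies and $C^{-1}\Omega\subset\Omega'\subset C\Omega$,
then $D(\Omega)=D(\Omega')+O_C(1)$.
\end{cor}

\begin{proof}
By \eqref{eq:three}, Lemma~\ref{lem:gibbs} applies to the body $C^{-1}\Omega$
with $\phi(y)=\nu_y(\Omega)$ and $\Phi(x)=\nu_x(3\Omega)$. Since
$\int_X\Phi\asymp\vol(Y)|\Omega|$, it gives $D(\Omega)\le D(C^{-1}\Omega)+O(1)$.
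This is at most $D(\Omega')+O_C(1)$ by \eqref{eq:trivial}. The reverse inequality
follows by symmetry.
\end{proof}

Let $\ell_1,\dots,\ell_n$ be either the standard or the simplicial coordinates.
A \emph{box} is a set $\{w:|\ell_i(w)|\le b_i\text{ for all }i\}$ with all
$b_i>0$. The next proposition is submodularity of entropy. Its model is the
following fact about a finite multiset in a grid. For a typical point, the share
of the multiset in its cell is at least a constant times the product of the
shares in its row and in its column.

\begin{prop}\label{prop:submod}
Let $\Omega_1,\Omega_2$ be boxes in the same coordinate system. Let
$\Omega_\wedge$ be their intersection and $\Omega_\vee$ the smallest box
containing both. If $81\Omega_\vee\subset Q(\beta)$, then
$$D(\Omega_1)+D(\Omega_2)\le D(\Omega_\wedge)+D(\Omega_\vee)+O(1).$$
\end{prop}

\begin{proof}
With the convention $0/0=0$, put
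$$\phi(y)=\frac{\nu_y(\Omega_1)\,\nu_y(\Omega_2)}{\nu_y(81\Omega_\vee)},\qquad
\Phi(x)=\frac{\nu_x(3\Omega_1)\,\nu_x(3\Omega_2)}{\nu_x(27\Omega_\vee)}.$$
By \eqref{eq:three}, $\phi(y)\le\Phi(g_wy)$ for $w\in\Omega_\wedge$. We claim
that
\begin{equation}\label{eq:claim}
\int_X\Phi\ll\vol(Y)\,|\Omega_\wedge| .
\end{equation}
Since $|\Omega_1||\Omega_2|=|\Omega_\wedge||\Omega_\vee|$, the claim and
Lemma~\ref{lem:gibbs} give
$$D(\Omega_1)+D(\Omega_2)-D(81\Omega_\vee)\le D(\Omega_\wedge)+O(1),$$
and Corollary~\ref{cor:comparable} removes the factor $81$.

To prove \eqref{eq:claim}, we first show that for any
$w_1,w_2\in9\Omega_\vee$,
\begin{equation}\label{eq:pair}
\big|\{w\in\Omega_\vee: w*w_1\in3\Omega_1,\ w*w_2\in3\Omega_2\}\big|
\ll|\Omega_\wedge| .
\end{equation}
For each $i$, let $\Omega_{j(i)}$ be the thinner of the two boxes in the
coordinate $\ell_i$ (either one if they agree). Define
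$\Psi:\Omega_\vee\to\fr$ by $\ell_i(\Psi(w))=\ell_i(w*w_{j(i)})$. Then $\Psi$
maps the set in \eqref{eq:pair} into $3\Omega_\wedge$. By (b), $\Psi-\mathrm{id}$
is $\frac12$-Lipschitz in the maximum norm. So $\Psi$ is injective with
$2$-Lipschitz inverse, and \eqref{eq:pair} follows.

Now let $x\in X$ and $w\in\Omega_\vee$. By \eqref{eq:move}, every point of
$I(g_wx)\cap3\Omega_j$ has the form $w*w_j$ with $w_j\in I(x)\cap9\Omega_\vee$.
So the numerator of $\Phi(g_wx)$ counts the pairs
$w_1,w_2\in I(x)\cap9\Omega_\vee$ that satisfy the two conditions in
\eqref{eq:pair}. Its denominator is at least $\nu_x(9\Omega_\vee)$, by
\eqref{eq:three}. Summing \eqref{eq:pair} over all $\nu_x(9\Omega_\vee)^2$ pairs
gives
$$\int_{\Omega_\vee}\Phi(g_wx)\,dw\ll|\Omega_\wedge|\,\nu_x(9\Omega_\vee).$$
Integrate over $x\in X$. The left side becomes $|\Omega_\vee|\int_X\Phi$, by
invariance of the volume. The right side becomes
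$O(|\Omega_\wedge|\,\vol(Y)\,|\Omega_\vee|)$, by \eqref{eq:unfold}. This proves
\eqref{eq:claim}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nearly full dimension}\label{sec:dimension}

In this section we carry out Steps 1 and 2. Throughout, $b>0$ is small in terms
of $n$, and
$$\lambda(b)=\log(1/\eta_X)+\log\log(1/b)\ge1 .$$

\begin{lem}\label{lem:slab}
If $b^{n-2}\vol(Y)\ge1$, then $D([1,b,1])\le O(\lambda(b))$.
\end{lem}

\begin{proof}
For $0<\rho\le1$, let $P_\rho=\{w\in[1,\rho,1]:|r_2|>1/2\}$. On this set
$\|\bc/r_2\|_\infty<2\rho$, and $u_\bs$ adds $\bs$ to $\bc/r_2$. Hence the sets
$u_\bs P_\rho$ with $\bs\in4\rho\Z^{n-2}\cap[-1,1]^{n-2}$ are disjoint. They lie
in $Q(2n)$, and their number is $m\gg\rho^{-(n-2)}$. By \eqref{eq:inv}, concavity
of $t\mapsto t^p$, and Lemma~\ref{lem:total},
\begin{equation}\label{eq:pack}
\begin{split}
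\int_Y\nu_y(P_\rho)^p\,d\mu=\int_Y\frac1m\sum_\bs\nu_y(u_\bs P_\rho)^p\,d\mu
&\le\int_Y\Big(\frac{\nu_y(Q(2n))}m\Big)^p d\mu\\
&\ll\eta_X^{-1/4}\big(\rho^{n-2}\vol(Y)\big)^p .
\end{split}
\end{equation}

Split $[1,b,1]\setminus\{0\}$ into the pieces $\Lambda_j$, $j\ge0$, on which
$2^{-j-1}<\|w\|_\infty\le2^{-j}$. We cover each piece by a bounded number of
$H$-translates of some $P_\rho$.

Suppose $2^{-j}\ge2b$. Then each $w\in\Lambda_j$ has $|r_2|>2^{-j-1}$ or
$|r_1|>2^{-j-1}$. In the first case $a_{-j\log2}\,w\in P_b$. The second case
reduces to the first by the element of $H$ that swaps $r_1$ and $r_2$ and changes
the sign of one coordinate of $\bc$. So two translates of $P_b$ cover
$\Lambda_j$.

Suppose $2^{-j}<2b$. By irreducibility there are $h_1,\dots,h_n\in H$, depending
only on $n$, such that the forms $r_2\circ h_i$ span the dual of $\fr$. Each
$w\in\Lambda_j$ then has $|r_2(h_iw)|\asymp\|h_iw\|_\infty\asymp2^{-j}$ for some
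$i$. An element $a_{-j'\log 2}$, with $j'=j+O(1)$ a positive integer, moves
$h_iw$ into $P_{C2^{-j}}$, where $C=C(n)$. So $O(1)$ translates of $P_{C2^{-j}}$
cover $\Lambda_j$.

There are $O(\log(1/b))$ pieces of the first kind, and the bounds \eqref{eq:pack}
for the others form a geometric series. Since $t\mapsto t^p$ is subadditive and
$b^{n-2}\vol(Y)\ge1$,
$$\int_Y\nu_y([1,b,1])^p\,d\mu\le1+\sum_j\int_Y\nu_y(\Lambda_j)^p\,d\mu
\ll\eta_X^{-1/4}\log(1/b)\,\big(b^{n-2}\vol(Y)\big)^p .$$
As $|[1,b,1]|\asymp b^{n-2}$, the lemma follows from Jensen's inequality.
\end{proof}

\begin{prop}\label{prop:recursion}
If $b^{n-2}\vol(Y)\ge1$, then
$$D(b)\le\frac2{n+2}\,D(b^2)+O(\lambda(b)).$$
\end{prop}

\begin{proof}
We use Corollary~\ref{cor:comparable} freely to pass between comparable bodies.

Let $\theta=\beta/81$. The boxes $\theta[1,b,b^2]$ and $\theta[b^2,b,1]$ are the
images of $Q(\theta b)$ under $a_t$ and $a_{-t}$, where $t=\log(1/b)$. So each
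has deficit $D(b)+O(1)$. Their intersection is $\theta[b^2,b,b^2]$. The smallest
box containing both is $\theta[1,b,1]$, whose deficit is at most $O(\lambda(b))$
by Lemma~\ref{lem:slab} and \eqref{eq:trivial}. Proposition~\ref{prop:submod}
gives
\begin{equation}\label{eq:first}
2D(b)\le D([b^2,b,b^2])+O(\lambda(b)).
\end{equation}

Next let $\ell_1,\dots,\ell_n$ be the simplicial coordinates. For
$J\subset\{1,\dots,n\}$, consider the box
$$\Omega_J=\{w:|\ell_i(w)|\le b^2\text{ for }i\in J,\ \
|\ell_i(w)|\le b\text{ for }i\notin J\}.$$
As $n\ge3$, even permutations act transitively on the subsets of each size. Hence
$D(\Omega_J)=D_j$ depends only on $j=\#J$. Let $0<j<n$, and apply
Proposition~\ref{prop:submod} to $\Omega_J$ and $\Omega_{J'}$, where $J$ and $J'$
have size $j$ and share $j-1$ elements. This gives
$2D_j\le D_{j+1}+D_{j-1}+O(1)$. Thus $j\mapsto D_j+Cj^2$ is convex for some
$C=C(n)$, and so
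\begin{equation}\label{eq:second}
D_2\le\Big(1-\frac2n\Big)D_0+\frac2n\,D_n+O(1).
\end{equation}

Here $D_0=D(b)+O(1)$ and $D_n=D(b^2)+O(1)$. To identify $D_2$, recall that $H$ is
transitive on oriented geodesics in $\Hyp^{n-1}$, that is, on ordered pairs of
distinct null lines in $\fr$. Fix $h\in H$ taking the lines through $o+\omega_1$
and $o+\omega_2$ to $\R e_{n+1}$ and $\R e_1$. Then $\ell_1\circ h^{-1}$ and
$\ell_2\circ h^{-1}$ are nonzero multiples of $r_1$ and $r_2$. So
$h\Omega_{\{1,2\}}$ is comparable to $[b^2,b,b^2]$, with a constant independent
of $b$, and $D_2=D([b^2,b,b^2])+O(1)$. The proposition now follows from
\eqref{eq:first} and \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Choose an integer $k\ge1$ with $2(4/5)^k\le\varepsilon/2$, and put
$b_j=b^{2^j}$. If $L\ge2^kn$, then $b_j^{n-2}\vol(Y)\ge1$ for $0\le j\le k$.
Since $Q(b_k)\subset[1,b_k,1]$, Lemma~\ref{lem:slab} and \eqref{eq:trivial} give
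$$D(b_k)\le2\log(1/b_k)+O(\lambda(b_k)).$$
Applying Proposition~\ref{prop:recursion} at the scales $b_0,\dots,b_{k-1}$, we
obtain
$$D(b)\le\Big(\frac2{n+2}\Big)^kD(b_k)+O(\lambda(b_k))
\le2\Big(\frac4{n+2}\Big)^k\log(1/b)+O(k+\lambda(b)).$$
The first term on the right is at most $\frac\varepsilon2\log(1/b)$ because
$n\ge3$. So is the second, once $b\le(\eta_X/2)^L$ with $L$ large in terms of $n$
and $\varepsilon$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orbits that miss a ball}\label{sec:hole}

In this section we prove Theorem~\ref{thm:hole}. Starting from a typical point of
$Y$, a large piece of the $N$-orbit enters the ball, while the $u_s$-orbit never
does. We show that such behavior is confined to a set of small volume.

The first lemma is Margulis' thickening argument, as in \cite{KM}. It is the only
place where mixing is used.

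\begin{lem}\label{lem:horo}
There is $L_1=L_1(n)\ge1$ with the following property. Let $0<r\le r_X$ and
$S=e^t=r^{-L_1/\kappa_X}$. For all $x_0\in X_r$ and $y\in a_tX_r$, there is
$\bz\in\R^{n-1}$ with $\|\bz\|\le S/2$ and $d_X(n_\bz y,x_0)\le r/4$.
\end{lem}

\begin{proof}
Write $y=a_tx$ with $x\in X_r$. Choose smooth $\varphi,\psi\ge0$, supported in
$B^G_{r^2}x_0$ and $B^G_{r^2}x$ respectively, with $\int_X\varphi=\int_X\psi=1$
and $\mathcal S(\varphi),\mathcal S(\psi)\le r^{-O(1)}$. In \eqref{eq:mixing} for
the element $a_t$, the main term is $\vol(X)^{-2}\ge r^2$ and the error is at
most $r^{L_1-O(1)}$. So, for large $L_1$, there is $g\in B^G_{r^2}$ with
$d_X(a_tgx,x_0)\le r^2$.

Write $g=qn_{\bz'}$ with $q\in N^-K_0A$ and $d(q,1),\|\bz'\|\ll r^2$. Then
$a_tgx=(a_tqa_{-t})\,n_{S\bz'}\,y$. Since $\Ad(a_t)$ does not expand
$\Lie(N^-K_0A)$, we have $d(a_tqa_{-t},1)\ll r^2$. As $r\le c_0$ is small,
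$\bz=S\bz'$ has the required properties.
\end{proof}

The second lemma requires no spectral gap. We write $dk$ for the Haar probability
measure on $K_0$.

\begin{lem}\label{lem:fourier}
Let $S,T>0$ and $f\in L^2(X)$, and let $B_S\subset\R^{n-1}$ be the ball of radius
$S$ about $0$. For $k\in K_0$ put
$$F(x)=\frac1{|B_S|}\int_{B_S}f(n_\bz x)\,d\bz-f(x),\qquad
F_k(x)=\frac1T\int_0^TF(ku_sk^{-1}x)\,ds .$$
Then $\int_{K_0}\|F_k\|_2^2\,dk\ll(S/T)\,\|f\|_2^2$.
\end{lem}

\begin{proof}
Let $\sigma$ be the spectral measure of $f$ for the unitary action of
$N\simeq\R^{n-1}$. Its total mass is $\|f\|_2^2$. We have
$ku_sk^{-1}=n_{s\omega}$, where $\omega=k(1,0,\dots,0)$ is uniformly distributed
on the unit sphere of $\R^{n-1}$. By the spectral theorem,
$$\|F_k\|_2^2=\int_{\R^{n-1}}
\Big|\frac1T\int_0^Te^{is\zeta\cdot\omega}\,ds\Big|^2\,
\Big|\frac1{|B_S|}\int_{B_S}(e^{i\zeta\cdot\bz}-1)\,d\bz\Big|^2\,d\sigma(\zeta).$$
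The second factor is at most $\min\{2,S\|\zeta\|\}^2\le2S\|\zeta\|$. The first is
at most $\min\{1,4(T\zeta\cdot\omega)^{-2}\}$. Let $\zeta\ne0$. Since $n-1\ge2$,
the set of $\omega$ with $|\zeta\cdot\omega|\le\varepsilon\|\zeta\|$ has measure
$O(\varepsilon)$ for every $\varepsilon>0$. So the average of the first factor
over $\omega$ is $O(1/(T\|\zeta\|))$. The product of the two bounds is $O(S/T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
Let $S=e^t$ be as in Lemma~\ref{lem:horo}. Since $S\ge1/r\ge1/c_0$, powers of $S$
absorb implied constants. By taking $L$ large, we may assume that $b$ is smaller
than any prescribed power of $1/S$. Define $F$ and $F_k$ as in
Lemma~\ref{lem:fourier}, with
$$T=b^{-1/3},\qquad f(x)=\max\{0,\ r-d_X(x,x_0)\}.$$
The function $f$ is $1$-Lipschitz, vanishes on $Y$, and has $\|f\|_2\ll1$. Hence
$F$ is $S^3$-Lipschitz, and $F\ge0$ on $Y$.

We first show that $F_1$ is bounded below on half of $Y$. Let
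$y\in Y\cap a_tX_r$. By Lemma~\ref{lem:horo}, $f(n_\bz y)\ge r/2$ for all $\bz$
in a ball of radius $\gg r$ inside $B_S$. Thus $F(y)\gg r(r/S)^{n-1}$, and so
$$F(y)\ge4\delta,\qquad\text{where }\delta=S^{-2n}.$$
Lemma~\ref{lem:nondiv} gives $\mu(a_tX_r)=\mu(X_r)\ge3/4$. By Markov's
inequality, for a set of $y$ of measure at least $1/2$, we have $u_sy\in a_tX_r$
for at least half of the $s\in[0,T]$. Therefore
$$Y'=\{y\in Y:F_1(y)\ge2\delta\}\quad\text{satisfies}\quad\mu(Y')\ge1/2 .$$

Next we bound the volume of $Z=\{g_wy:w\in Q(b),\ y\in Y'\}$. Let $x=g_wy\in Z$,
and let $k\in K_0$ satisfy $d(k,1)\le\delta S^{-3}/2$. Since $T^2b=b^{1/3}$,
$$d_X(ku_sx,u_sy)\le d(k,1)+O(T^2b)\le\delta S^{-3}\qquad(0\le s\le T).$$
Hence $F_k(kx)\ge F_1(y)-\delta\ge\delta$, and so
$\|F_k\|_2^2\ge\delta^2\vol(kZ)=\delta^2\vol(Z)$. This holds for a set of $k$ of
measure at least $S^{-O(1)}$. Lemma~\ref{lem:fourier} now gives
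$$\vol(Z)\le S^{O(1)}\,b^{1/3}\le b^{1/4}.$$

Finally, apply Lemma~\ref{lem:gibbs} to the body $Q(b)$, with
$\phi=1+b^{-1/4}\mathbf 1_{Y'}$ and $\Phi=1+b^{-1/4}\mathbf 1_Z$. We get
$$\tfrac18\log(1/b)\le D(b)+\log(\vol(X)+1)+O(1).$$
Since $\vol(X)+1\le1/r\le b^{-1/L}$, the theorem follows for large $L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sec:proofs}

Both theorems are consequences of the following statement.

\begin{prop}\label{prop:main}
There is $L_2=L_2(n)$ with the following property. If $0<r\le r_X$ and
$d_X(x_0,Y)\ge r$ for some $x_0\in X_r$, then $\vol(Y)<r^{-L_2/\kappa_X}$.
\end{prop}

\begin{proof}
Let $L$ be large enough for Theorem~\ref{thm:hole}, and for
Theorem~\ref{thm:dimension} with $\varepsilon=1/20$. Put $b=r^{L/\kappa_X}$, so
that $b\le(\eta_X/2)^L$. Theorem~\ref{thm:hole} gives
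$D(b)\ge\frac1{10}\log(1/b)$. By Theorem~\ref{thm:dimension}, this is possible
only if $b<\vol(Y)^{-1/L}$. Take $L_2=L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $L\ge L_2$, put $r=\vol(Y)^{-\kappa_X/L}$, and let $x\in X_r$. If $r\le r_X$,
then $d_X(x,Y)<r$ by Proposition~\ref{prop:main}.

Suppose $r>r_X$, and take $S=e^t$ as in Lemma~\ref{lem:horo} for the radius
$r_X$. By Lemma~\ref{lem:nondiv} there is a point $y\in Y\cap a_tX_{r_X}$. Then
$d_X(n_\bz y,x)\le1$ for some $\bz$ with $\|\bz\|\le S$. Since
$n_\bz=a_tn_{\bz/S}\,a_{-t}$, we conclude that
$$d_X(x,Y)\le2t+O(1)\ll\kappa_X^{-1}\log(1/r_X)\le\kappa_X^{-1}r_X^{-2}\,r .$$
In both cases $d_X(x,Y)\le Cr$ if $L$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A point $g\Gamma\in X$ determines the hyperplane of $\Hyp^n$ with unit normal
$g^{-1}e_n$, up to the action of $\Gamma$, and this hyperplane is constant along
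$H$-orbits. In this way every totally geodesic hyperplane in $M$ lifts to a
periodic $H$-orbit of comparable volume, and distinct hyperplanes lift to
distinct orbits. Similarly, $\vol(X)\asymp\vol(M)$.

We find a ball that all these orbits miss, following the idea of
\cite[\S5]{FLMS}. By Lemma~\ref{lem:nondiv}, the orbit lifting a component of
$\Sigma$ contains a point $g'\Gamma\in X_{r_X}$. Fix $k\in K$ with
$\langle ke_n,e_n\rangle=1/2$, and put $x_0=kg'\Gamma\in X_{r_X}$. Let
$g\in B^G_{r_X}$. The unit normals $(gkg')^{-1}e_n$ and $(g')^{-1}e_n$ have inner
product $\langle e_n,gke_n\rangle$, which lies in $(0,1)$ because $r_X\le c_0$ is
small. So the hyperplane determined by $gx_0$ crosses a lift of $\Sigma$, and not
at a right angle. By Theorem~\ref{thm:angle}, $gx_0$ lies on none of our orbits.

Take any finite collection of totally geodesic hyperplanes in $M$, and let $Y$ be
the union of their lifts. We have shown that $d_X(x_0,Y)\ge r_X$, so
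Proposition~\ref{prop:main} gives
$$\vol(Y)\le\Big(\frac{1+\vol(X)}{c_0\,\eta_X}\Big)^{L_2/\kappa_X}.$$
By the Margulis lemma, complete hyperbolic manifolds of dimension $n-1$ or $n$
have volume $\gg1$. Hence $1+\vol(X)\ll\vol(M)$, and both the size and the total
volume of the collection are $O(\vol(Y))$. The bound does not depend on the
collection, so the theorem follows.
\end{proof}

\begin{remark}\label{rmk:compare}
To recover the form of the bound in \cite{OS}, put
$W=\vol(\Sigma)\vol(M)\eta_X^{-1}\kappa_X^{-1}$. We have
$\vol(\Sigma),\vol(M)\gg1$ and $\kappa_X\le1$. As in \cite[\S5]{OS}, normalize
$\eta_X$ to lie below a small constant depending on $n$, so that $W\ge2$. Then
$L\,\vol(M)\eta_X^{-1}\le W^{O(1)}$. Thus the bound in Theorem~\ref{thm:count} is
at most $W^{O(1)/\kappa_X}\le W^{O(1)/\kappa_X^2}$.
\end{remark}

\begin{remark}
The gluing construction entered only through Theorem~\ref{thm:angle}. In
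\cite{FLMS} that theorem is proved for every manifold built from building blocks
among which two are adjacent, arithmetic and dissimilar. As in \cite{OS}, the
count therefore extends to these manifolds, which include the examples of
Raimbault \cite{Rai} and Gelander--Levit \cite{GL}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BFMS} U. Bader, D. Fisher, N. Miller, M. Stover, \emph{Arithmeticity,
superrigidity, and totally geodesic submanifolds}, Ann. of Math. \textbf{193}
(2021), 837--861.

\bibitem{BH} T. B\'enard, W. He, \emph{Multislicing and effective
equidistribution for random walks on some homogeneous spaces}, arXiv:2409.03300.

\bibitem{BHZ} T. B\'enard, W. He, H. Zhang, \emph{Khintchine dichotomy and
Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.

\bibitem{BFLM} J. Bourgain, A. Furman, E. Lindenstrauss, S. Mozes,
\emph{Stationary measures and equidistribution for orbits of nonabelian
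semigroups on the torus}, J. Amer. Math. Soc. \textbf{24} (2011), 231--280.

\bibitem{Bow} B. H. Bowditch, \emph{Geometrical finiteness for hyperbolic
groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem{Bur} M. Burger, \emph{Kazhdan constants for $\mathrm{SL}(3,\Z)$},
J. Reine Angew. Math. \textbf{413} (1991), 36--67.

\bibitem{CHH} M. Cowling, U. Haagerup, R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. \textbf{387} (1988), 97--110.

\bibitem{Dani} S. G. Dani, \emph{On invariant measures, minimal sets and a lemma
of Margulis}, Invent. Math. \textbf{51} (1979), 239--260.

\bibitem{EMMV} M. Einsiedler, G. Margulis, A. Mohammadi, A. Venkatesh,
\emph{Effective equidistribution and property $(\tau)$}, J. Amer. Math. Soc.
\textbf{33} (2020), 223--289.

\bibitem{EMV} M. Einsiedler, G. Margulis, A. Venkatesh, \emph{Effective
equidistribution for closed orbits of semisimple groups on homogeneous spaces},
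Invent. Math. \textbf{177} (2009), 137--212.

\bibitem{EMM} A. Eskin, G. Margulis, S. Mozes, \emph{Upper bounds and
asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math.
\textbf{147} (1998), 93--141.

\bibitem{FLMS} D. Fisher, J.-F. Lafont, N. Miller, M. Stover, \emph{Finiteness of
maximal geodesic submanifolds in hyperbolic hybrids}, J. Eur. Math. Soc.
\textbf{23} (2021), 3591--3623.

\bibitem{GL} T. Gelander, A. Levit, \emph{Counting commensurability classes of
hyperbolic manifolds}, Geom. Funct. Anal. \textbf{24} (2014), 1431--1447.

\bibitem{GPS} M. Gromov, I. Piatetski-Shapiro, \emph{Non-arithmetic groups in
Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1988), 93--103.

\bibitem{Han} T. S. Han, \emph{Nonnegative entropy measures of multivariate
symmetric correlations}, Information and Control \textbf{36} (1978), 133--156.

\bibitem{KOV} A. K\"aenm\"aki, T. Orponen, L. Venieri, \emph{A Marstrand-type
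restricted projection theorem in $\R^3$}, arXiv:1708.04859.

\bibitem{KM} D. Kleinbock, G. Margulis, \emph{Bounded orbits of
nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2
\textbf{171} (1996), 141--172.

\bibitem{Lin} Z. Lin, \emph{Polynomially effective equidistribution for certain
unipotent subgroups in quotients of perfect Lie groups}, arXiv:2511.15696.

\bibitem{LM} E. Lindenstrauss, A. Mohammadi, \emph{Polynomial effective density
in quotients of $\Hyp^3$ and $\Hyp^2\times\Hyp^2$}, Invent. Math. \textbf{231}
(2023), 1141--1237.

\bibitem{LMY} E. Lindenstrauss, A. Mohammadi, L. Yang, \emph{Polynomially
effective equidistribution for unipotent orbits in products of $\mathrm{SL}_2$
factors}, arXiv:2601.09983.

\bibitem{MM} G. Margulis, A. Mohammadi, \emph{Arithmeticity of hyperbolic
$3$-manifolds containing infinitely many totally geodesic surfaces}, Ergodic
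Theory Dynam. Systems \textbf{42} (2022), 1188--1219.

\bibitem{MO} A. Mohammadi, H. Oh, \emph{Isolations of geodesic planes in the
frame bundle of a hyperbolic $3$-manifold}, Compos. Math. \textbf{159} (2023),
488--529.

\bibitem{OS} K. W. Ohm, A. Sanchez, \emph{Quantitative finiteness of hyperplanes
in hybrid manifolds}, arXiv:2506.14478.

\bibitem{Rai} J. Raimbault, \emph{A note on maximal lattice growth in
$\SO(1,n)$}, Int. Math. Res. Not. (2013), 3722--3731.

\bibitem{SS} A. Sanchez, J. Seong, \emph{An avoidance principle and Margulis
functions for expanding translates of unipotent orbits}, J. Mod. Dyn.
\textbf{20} (2024).

\bibitem{Schlag} W. Schlag, \emph{On continuum incidence problems related to
harmonic analysis}, J. Funct. Anal. \textbf{201} (2003), 480--521.

\bibitem{Ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds
and subconvexity}, Ann. of Math. \textbf{172} (2010), 989--1094.

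\bibitem{Wolff} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large
$p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

\end{thebibliography}

\end{document}
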